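\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Reelle}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}

\title[Convex polynomial dissipation]{Evolution equations with convex polynomial dissipation: sharp partial Gelfand-Shilov smoothing effect and null-controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

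\begin{abstract}
We extend the partial Gelfand-Shilov smoothing estimates for accretive quadratic operators to operators of arbitrary order, and we prove matching lower bounds. The class considered contains all polynomial Weyl symbols whose real part is convex and bounded below and whose imaginary part is a quadratic form. The norm of the semigroup composed with any $m$ phase space derivatives is determined up to a factor $C^m$, uniformly in short time, by a convex optimal control problem. We solve this problem when the dissipation has the same order $d$ in all its directions. The optimal Gelfand-Shilov index then depends on the direction and takes explicit values between $1/d$ and $1-1/d$. As an application, the equation is null-controllable from thick sets in any positive time as soon as its singular space lies in a graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic operators and a wider class of symbols}
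This work deals with the equations $\partial_tu+p^wu=0$ on $L^2(\R^n)$, where $p^w$ is the Weyl quantization of a polynomial $p$ in the variable $X=(x,\xi)\in\R^{2n}$. The symplectic form is
$$\sigma((x,\xi),(y,\eta))=\langle\xi,y\rangle-\langle x,\eta\rangle,$$
and $E^\sigma$ denotes the symplectic orthogonal of a subspace $E$.

The best understood case is that of a quadratic form $p=q$ with $\Reelle q\geq0$. Then $q^w$ generates a contraction semigroup, given by the Mehler formula \cite{H}. Its smoothing properties are governed by the singular space of Hitrik and Pravda-Starov \cite{HP},
$$S=\bigcap_{j\geq0}\Ker\big(\Reelle F(\Imag F)^j\big)\cap\R^{2n},$$
where $F$ is the Hamilton map, defined by $q(X,Y)=\sigma(X,FY)$.

A real quadratic form is non-negative exactly when it is convex. We keep the convexity and drop the restriction on the degree.

\begin{dfn}\label{adm}
A polynomial $p:\R^{2n}\to\mathbb C$ is \emph{admissible} if $p=f+ib$, where $b$ is a real quadratic form and
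\begin{equation}\label{hyp}
\Reelle f\geq c\,\Phi-C,\qquad |f|\le C(1+\Phi)\qquad\text{on }\R^{2n},
\end{equation}
for some constants $c,C>0$ and some even convex polynomial $\Phi$ with $\Phi(0)=0$.
\end{dfn}

\begin{ex}
A quadratic form $q$ with $\Reelle q\geq0$ is admissible, with $\Phi=\Reelle q$ and $b=\Imag q$. So are the symbols of the operators $((\Reelle q)^w)^k+i(\Imag q)^w$, with $k\geq1$ an integer and $\Phi=(\Reelle q)^k$. More generally, $f+ib$ is admissible for every real convex polynomial $f$ that is bounded below (Lemma \ref{conv}).
\end{ex}

We fix an admissible symbol, together with $f$, $b$ and $\Phi$, and we discard the trivial case $\Phi=0$. The operator $P=p^w$, with domain $\{u\in L^2:p^wu\in L^2\}$, generates a strongly continuous semigroup $(e^{-tP})_{t\geq0}$ (Lemma \ref{gen}).

Let $d\geq2$ be the degree of $\Phi$ and $d'=d/(d-1)$. The zero set $V$ of $\Phi$ is a linear subspace. We denote by $\Pi$ the orthogonal projection onto $V^\perp$, and we fix $d_0\in[2,d]$ such that
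\begin{equation}\label{d0}
c|\Pi X|^{d_0}-C\le\Phi(X)\le C(1+|\Pi X|^d).
\end{equation}
The choice $d_0=2$ is always possible (Lemma \ref{conv}). Let $B$ be the matrix of the Hamilton vector field of $b$, so that $b(X)=\frac12\sigma(X,BX)$ and $\sigma(BX,Y)=-\sigma(X,BY)$. We set
$$V_k=\bigcap_{j=0}^k\Ker(\Pi B^j),\qquad S=\bigcap_{k\geq0}V_k,$$
and we let $k_0\le 2n-1$ be the least integer with $S=V_{k_0}$. For a quadratic form, $B=2\Imag F$ and $S$ is the usual singular space.

The space of real linear forms vanishing on $S$ is denoted $S^\circ$. The \emph{index} $k_\ell$ of $\ell\in S^\circ$ is the least $k\geq 0$ such that $\ell$ vanishes on $V_k$. Finally, $H_\ell\in\R^{2n}$ is the vector such that $\ell=\sigma(\cdot,H_\ell)$.

\subsection{Smoothing properties of the semigroups}
For quadratic forms with $S=\{0\}$, short-time smoothing estimates are due to Hitrik, Pravda-Starov and Viola \cite{HPV1,HPV2}. Alphonse \cite{A} allowed $S\neq\{0\}$. Assuming that $S$ is spanned by coordinate vectors and that $S\subset\Ker(\Imag F)$, he proved that for small $t$,
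\begin{equation}\label{source}
\big\|x^\alpha\partial_x^\beta e^{-tq^w}\big\|\le\frac{C^{1+|\alpha|+|\beta|}}{t^{(2k_0+1)(|\alpha|+|\beta|+s)}}\,(\alpha!\,\beta!)^{\frac12},\qquad s=\frac{9n}4+2\Big\lfloor\frac n2\Big\rfloor+3,
\end{equation}
provided that $x^\alpha\xi^\beta$ only involves coordinates vanishing on $S$. Alphonse and Bernier \cite[Theorem 2.6]{AB2} removed both assumptions and improved the exponent: for small $t$ and $\ell_1,\dots,\ell_m\in S^\circ$,
\begin{equation}\label{AB}
\big\|\ell_1^w\cdots\ell_m^we^{-tq^w}\big\|\le C^m(m!)^{\frac12}\prod_{j=1}^m\frac{|\ell_j|}{t^{k_{\ell_j}+\frac12}}.
\end{equation}
They also showed that there is no smoothing outside $S^\circ$, and they obtained $L^p$ estimates in \cite{AB3}.

These proofs rest on the exact correspondence between quadratic operators and linear symplectic maps, and the extension to non-quadratic operators is left open in the introduction of \cite{AB2}. Upper bounds are known for particular non-quadratic families, notably the fractional Ornstein-Uhlenbeck operators \cite{AB1}, whose semigroups are explicit, and the selfadjoint Shubin operators \cite{A2}.

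Our estimates are expressed through a classical variational problem. A \emph{path} is an absolutely continuous map $Y:[0,t]\to\R^{2n}$, and we write $\D Y=\dot Y-BY$.

\begin{dfn}
Let $\Phi^\sigma(h)=\sup_{X}\big(\sigma(X,h)-\Phi(X)\big)\in[0,+\infty]$. The \emph{action} of a path is
$$\A_t(Y)=\int_0^t\big(\Phi(Y)+\Phi^\sigma(\D Y)\big)\,ds.$$
For $t>0$, $m\geq1$ and a real linear form $\ell$, we set
$$K_{t,m}=\{Y(t):\A_t(Y)\le m\},\qquad N_{t,m}(\ell)=\sup_{X\in K_{t,m}}\ell(X).$$
\end{dfn}

The initial point $Y(0)$ is free in this definition. We will see that $N_{t,m}$ is a norm on $S^\circ$. Our main result is the following two-sided estimate.

\begin{thm}\label{main}
Let $p$ be an admissible symbol. There exists $C>1$ such that for all $t>0$, $m\geq1$ and non-zero $\ell_1,\dots,\ell_m\in S^\circ$,
$$\frac{\|e^{-tP}\|^2}{C^{m+t}}\prod_{j=1}^mN_{t,m}(\ell_j)\ \le\ \big\|\ell_1^w\cdots\ell_m^we^{-tP}\big\|\ \le\ C^{m+t}\prod_{j=1}^mN_{t,m}(\ell_j).$$
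If $\ell_1,\dots,\ell_m$ are non-zero real linear forms that do not all belong to $S^\circ$, and if $e^{-tP}\neq0$, then $\ell_1^w\cdots\ell_m^we^{-tP}$ is not bounded on $L^2(\R^n)$.
\end{thm}

By strong continuity, there is $t_0\in(0,1]$ such that $\|e^{-tP}\|\geq1/2$ on $[0,t_0]$. On this interval the two bounds differ only by a factor of the form $C^m$. Hence $N_{t,m}$ gives the exact dependence on the time, the order and the directions, for each operator. We do not optimize $C$, and we do not estimate $\|e^{-tP}\|$ from below for large times.

The norm $N_{t,m}$ always satisfies the following bounds.

\begin{prop}\label{short}
For all $0<t\le1$, $m\geq1$ and non-zero $\ell\in S^\circ$,
$$\frac{c_\ell}{t^{k_\ell}}\Big(\frac mt\Big)^{\frac1d}\le N_{t,m}(\ell)\le\frac{C|\ell|}{t^{k_\ell}}\bigg[\Big(\frac mt\Big)^{\frac1{d_0}}+t\Big(\frac mt\Big)^{1-\frac1d}\bigg],$$
where $C$ and $c_\ell>0$ do not depend on $t$ and $m$, and $C$ does not depend on $\ell$.
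\end{prop}

Since $\alpha!\,\beta!\le m^m\le(2ne)^m\alpha!\,\beta!$ when $m=|\alpha|+|\beta|$, we deduce the following form of \eqref{source}.

\begin{cor}\label{coord}
There exists $C>1$ with the following property. Assume that $x^\alpha\xi^\beta$ has degree $m\geq1$ and only involves coordinates vanishing on $S$. Let $\kappa$ be the sum of the indices of its $m$ factors. Then for $0<t\le t_0$,
$$\frac{C^{-m}}{t^{\kappa+m/d}}\,(\alpha!\,\beta!)^{\frac1d}\le\big\|x^\alpha\partial_x^\beta e^{-tP}\big\|\le\frac{C^m}{t^{\kappa+m/d_0}}\,(\alpha!\,\beta!)^{1-\frac1d}.$$
\end{cor}

For quadratic forms, $d=d_0=2$. The upper bound is then the known estimate \eqref{AB}, and the lower bound shows that it is attained for every operator, every multi-index and all small times simultaneously. For $d>2$, the smoothing is still ultra-analytic, but its index is no longer universal.

We can compute $N_{t,m}$ completely when $d_0=d$. This case includes the operators $((\Reelle q)^w)^k+i(\Imag q)^w$.

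\begin{dfn}
A \emph{chain} is a finitely supported sequence $(Z_k)_{k\geq0}$ in $\R^{2n}$ such that $Z_0\in V^\sigma$ and $Z_{k+1}-BZ_k\in V^\sigma$ for all $k$. Its \emph{depth} is $r=1+\inf\{k:Z_k\notin V\}\in[1,\infty]$. A family of chains $Z^1,\dots,Z^\nu$ of depths $r_1,\dots,r_\nu$ is \emph{reduced} if the vectors $Z^i_0$ form a basis of $V^\sigma$, and the vectors $\Pi Z^i_{r_i-1}$ with $r_i<\infty$ are linearly independent.
\end{dfn}

Reduced families exist and are obtained by linear algebra (Lemma \ref{smith}). We introduce exponents $\mu_{k,r}\in[1/d,1-1/d]$ and weights $w_{k,r}$ by
$$\begin{array}{lll}
\mu_{k,r}=1-\dfrac1d,& w_{k,r}=t^{-k}(m/t)^{1/d}+t^{r-k}(m/t)^{1-1/d},&\text{if }r\le k,\\[8pt]
\mu_{k,r}=\dfrac{r+(d-2)k}{2+d(r-1)},& w_{k,r}=t^{-k}(m/t)^{1/d}+m^{\mu_{k,r}},&\text{if }k<r<\infty,\\[8pt]
\mu_{k,r}=\dfrac1d,& w_{k,r}=t^{-k}(m/t)^{1/d},&\text{if }r=\infty.
\end{array}$$
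The sign $\asymp$ means that the ratio of the two sides lies between two positive constants.

\begin{thm}\label{explicit}
Assume that $d_0=d$, and let $(Z^i)$ be a reduced family. Uniformly in $0<t\le1$, $m\geq1$ and $\ell\in S^\circ$,
$$N_{t,m}(\ell)\asymp\min\Big\{\sum_{i,k}|c_{i,k}|\,w_{k,r_i}\ :\ H_\ell=\sum_{i,k}c_{i,k}Z^i_k\Big\}.$$
In particular, for fixed $0<t\le t_0$ and $\ell\neq0$, we have $\|(\ell^w)^me^{-tP}\|^{1/m}\asymp m^{\mu(\ell)}$ uniformly in $m$, where
$$\mu(\ell)=\min\big\{\mu:H_\ell\in\Span\{Z^i_k:\mu_{k,r_i}\le\mu\}\big\}.$$
\end{thm}

Thus $\mu(\ell)$ is the optimal Gelfand-Shilov index in the direction $\ell$. All the exponents $\mu_{k,r}$ equal $1/2$ when $d=2$.

\begin{ex}
Let $P=(D_v^2+v^2)^{d/2}+v\partial_x$ on $\R^2_{x,v}$, with dual variables $(\xi,\eta)$ and canonical basis $(e_x,e_v,e_\xi,e_\eta)$. The chains $(e_v,e_x)$ and $(e_\eta)$ have depth $1$ and form a reduced family. Hence
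$$N_{t,m}(v)\asymp N_{t,m}(\eta)\asymp\Big(\frac mt\Big)^{\frac1d}+m^{\frac12},\qquad N_{t,m}(\xi)\asymp\frac1t\Big(\frac mt\Big)^{\frac1d}+\Big(\frac mt\Big)^{1-\frac1d}.$$
For $P=D_v^d+v\partial_x$, the single chain $(e_v,e_x)$ has infinite depth, and $\mu(\xi)=\mu(\eta)=1/d$. So both factorial exponents of Corollary \ref{coord} occur. For $d>2$, confining the velocity \emph{weakens} the smoothing in $x$, from the index $1/d$ to the index $1-1/d$.
\end{ex}

\begin{ex}
For $P=D_x^d+ix^2$ on $\R$, the chain $(e_x,-2e_\xi)$ has depth $2$, and
$$N_{t,m}(\xi)\asymp\Big(\frac mt\Big)^{\frac1d}+m^{\frac2{d+2}},\qquad N_{t,m}(x)\asymp\frac1t\Big(\frac mt\Big)^{\frac1d}+m^{\frac d{d+2}}.$$
\end{ex}

\begin{ex}
Theorem \ref{main} is also effective when $d_0<d$. For the Shubin symbol $p=\Phi=|x|^{d_1}+|\xi|^{d_2}$, with $d_1,d_2$ even, the action is comparable to $\int_0^t\big(|x|^{d_1}+|\dot x|^{d_2'}+|\xi|^{d_2}+|\dot\xi|^{d_1'}\big)\,ds$. Let $R=|x(t)|$. If $|x|\geq R/2$ on $[0,t]$, the action is at least $ctR^{d_1}$. Otherwise it is at least $c\int|x|^{d_1/d_2}|\dot x|\geq c'R^{1+d_1/d_2}$, by Young's inequality. The path $x(s)=(R-R^{d_1/d_2'}(t-s))_+e_j$, $\xi=0$, attains the smaller of these two bounds up to a constant. Therefore
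$$N_{t,m}(x_j)\asymp(m/t)^{\frac1{d_1}}+m^{\frac{d_2}{d_1+d_2}},$$
and symmetrically for $\xi_j$. The estimates of \cite{A2} correspond to the larger quantity $(m/t)^{d_2/(d_1+d_2)}$.
\end{ex}

The upper bound in Theorem \ref{main} is a phase space version of the exponential perturbation method of Davies \cite{D}, in which Legendre transforms arise naturally, see \cite{RS}. The weight is moved along a controlled trajectory, as in the shift Harnack inequalities of Wang \cite{W}. Functionals like $\A_t$ appear in the self-dual variational principles of Brezis and Ekeland \cite{BE} and of Ghoussoub and Moameni \cite{GM}. Here the self-duality allows us to derive the lower bound from the upper bound, by an uncertainty principle. The finite depths $r_i$ are known in linear systems theory as the orders of the zeros at infinity \cite{Ka}.

\subsection{Null-controllability from thick sets}
A measurable set $\omega\subset\R^n$ is \emph{thick} if there is $L>0$ such that the measure of $\omega\cap(x+[0,L]^n)$ has a positive lower bound independent of $x$. The equation
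\begin{equation}\label{control}
\partial_tu+Pu=\mathbf 1_\omega g,\qquad u(0)=u_0,
\end{equation}
is \emph{null-controllable} in time $T$ if for each $u_0\in L^2(\R^n)$ there is $g\in L^2((0,T)\times\R^n)$ such that $u(T)=0$.

For thick $\omega$, this property is proved in \cite{A} when $p$ is quadratic, $S$ is spanned by coordinate vectors of $\R^n\times\{0\}$, and $S\subset\Ker(\Imag F)$. With \eqref{AB}, the same argument covers quadratic forms with $S\subset\R^n\times\{0\}$. The Landau operator, whose singular space does not satisfy this inclusion, is treated by Pfeiffer and T\"aufer \cite{PT}. The next theorem contains these cases. Its hypothesis on $S$ is the one that characterizes local smoothing for quadratic operators \cite{AB3}.

\begin{thm}\label{null}
Let $p$ be an admissible symbol with $S\cap(\{0\}\times\R^n)=\{0\}$, and let $\omega$ be thick. Then \eqref{control} is null-controllable in every time $T>0$. Moreover, there exists $C>1$ such that for all $0<T\le1$ and $u\in L^2(\R^n)$,
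\begin{equation}\label{obs}
\|e^{-TP}u\|^2_{L^2(\R^n)}\le \exp\Big(\frac C{T^\gamma}\Big)\int_0^T\|e^{-tP}u\|_{L^2(\omega)}^2\,dt,\qquad\gamma=\max\Big(\frac{k_0d_0+1}{d_0-1},\,k_0d-1\Big).
\end{equation}
\end{thm}

For quadratic forms, $\gamma=2k_0+1$, which is half the exponent obtained in \cite{A}.

\subsubsection*{Outline of the work}
Section \ref{paths} studies the conjugation of the semigroup by time-dependent translations, and the associated classical problem. Theorems \ref{main}, \ref{null} and \ref{explicit} are proved in Sections \ref{reg}, \ref{ctrl} and \ref{iso} respectively. The appendix, which is independent of these sections, contains the facts about convex polynomials and the construction of the semigroup. Unless otherwise stated, constants depend only on $n$, $f$, $b$, $\Phi$ and $d_0$.

\section{Time-dependent translations of the phase space}\label{paths}

The functions $\Phi$ and $\Phi^\sigma$ are even and convex, they vanish at $0$, and they satisfy Young's inequality
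\begin{equation}\label{young}
|\sigma(X,h)|\le\Phi(X)+\Phi^\sigma(h).
\end{equation}
By convexity and Lemma \ref{conv}, for every $R>0$ and all real numbers $\lambda_j$,
\begin{equation}\label{comb}
\sum_j|\lambda_j|\le R\quad\Longrightarrow\quad\A_t\Big(\sum_j\lambda_jY_j\Big)\le C_R\max_j\A_t(Y_j).
\end{equation}
Since $\Phi$ is invariant under $V$, we have $\Phi^\sigma=+\infty$ outside $V^\sigma$. On $V^\sigma$, \eqref{d0} gives
\begin{equation}\label{dual}
c|h|^{d'}-C\le\Phi^\sigma(h)\le C(1+|h|^{d_0'}),\qquad d_0'=\frac{d_0}{d_0-1}\le2.
\end{equation}

\subsection{Complex translations}
For $Y=(y,\eta)\in\R^{2n}$, let $L_Y=\sigma(\cdot,Y)^w$ and $U(Y)=e^{iL_Y}$. Explicitly, $U(Y)u(x)=e^{-i\langle\eta,x+y/2\rangle}u(x+y)$. These unitary operators satisfy
\begin{equation}\label{weyl}
U(Y)g^wU(-Y)=g(\cdot+Y)^w,\qquad U(Y)U(Y')=e^{\frac i2\sigma(Y,Y')}U(Y+Y'),
\end{equation}
for every polynomial $g$. Along a path, we have on $\mathscr S(\R^n)$
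\begin{equation}\label{dU}
\frac d{ds}U(Y)=\Big(iL_{\dot Y}+\frac i2\sigma(Y,\dot Y)\Big)U(Y).
\end{equation}

\begin{prop}\label{entire}
Let $Y_1,\dots,Y_k$ be paths of finite action on $[0,t]$, and set $Y_z=\sum_jz_jY_j$. The map
$$z\in\R^k\longmapsto U(Y_z(t))\,e^{-tP}\,U(-Y_z(0))$$
extends to an entire function $\Gamma:\mathbb C^k\to\mathcal L(L^2)$ such that
$$\|\Gamma(z)\|\le\exp\Big(C\big(t+\A_t(Y_{\Reelle z})+\A_t(Y_{\Imag z})\big)\Big),$$
where $C$ does not depend on $t$, $k$ or the paths.
\end{prop}

\begin{proof}
\textbf{1.} Consider the symbol
$$p_z(s,X)=f(X+Y_z(s))+ib(X)-i\sigma(X,\D Y_z(s))-\frac i2\sigma(Y_z(s),\D Y_z(s)).$$
It is a polynomial in $(X,z)$ with coefficients in $L^1(0,t)$. We have
$$b(X+Y)=b(X)+\sigma(X,BY)+\tfrac12\sigma(Y,BY).$$
Let $z$ be real, and let $v:[0,t]\to L^2$ be bounded and weakly continuous. By \eqref{weyl} and \eqref{dU}, if $v$ solves $\dot v+p_z^wv=0$ in $\mathscr S'$, then $U(-Y_z)v$ solves $\dot u+p^wu=0$ in $\mathscr S'$. The uniqueness statement of Lemma \ref{gen} then gives
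\begin{equation}\label{ident}
v(t)=U(Y_z(t))e^{-tP}U(-Y_z(0))v(0).
\end{equation}

\textbf{2.} Let $z$ be complex. Write $Y_z=Y+iY'$ with $Y,Y'$ real, and set $h=\D Y$, $h'=\D Y'$. The real part of the anti-Wick symbol $\tilde p_z$, defined in \eqref{aw}, is
$$\Reelle\tilde f(X+Y+iY')+\sigma(X,h')+\tfrac12\big(\sigma(Y,h')+\sigma(Y',h)\big).$$
By Lemma \ref{shift}, the first term is at least $c\Phi(X)-C(1+\Phi(Y)+\Phi(Y'))$. By \eqref{young} and Lemma \ref{conv},
$$|\sigma(X,h')|\le c\Phi(X)+c\Phi^\sigma(h'/c)\le c\Phi(X)+C\Phi^\sigma(h').$$
The last two terms are bounded by \eqref{young}. Hence \eqref{aw} yields, for $v\in\mathscr S$,
\begin{equation}\label{garding}
\Reelle\langle p_z^wv,v\rangle\geq-C\big(1+\Phi(Y)+\Phi^\sigma(h)+\Phi(Y')+\Phi^\sigma(h')\big)\|v\|^2.
\end{equation}

\textbf{3.} Let $E_N$ be the orthogonal projection onto the first $N$ Hermite functions. Let $G_N(s,z)$ solve the finite-dimensional equation
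$$\dot G_N=-E_Np_z^wE_NG_N,\qquad G_N(0,z)=E_N.$$
It is entire in $z$. By \eqref{garding} and Gr\"onwall's lemma, it satisfies the bound of the statement for all $s\in[0,t]$. For a fixed Hermite function $w$ and $N$ large,
$$\langle G_N(s,z)u,w\rangle=\langle u,w\rangle-\int_0^s\langle G_N(\tau,z)u,p_z^w(\tau)^*w\rangle\,d\tau.$$
This identity and Cauchy's inequalities show that each matrix coefficient of $G_N$ is equicontinuous on compact subsets of $[0,t]\times\mathbb C^k$. So a subsequence converges in the weak operator topology, locally uniformly, to a limit $G(s,z)$.

The limit is entire in $z$, weakly continuous in $s$, and obeys the same bound. It satisfies the last identity for all Hermite functions $w$, hence for all $w\in\mathscr S$ by density. By \eqref{ident}, $\Gamma=G(t,\cdot)$ is the required extension.
\end{proof}

\subsection{The classical problem}

\begin{proof}[Proof of Proposition \ref{short}]
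Write $k=k_\ell$. Let $\A_t(Y)\le m$, $X=Y(t)$ and $h=\D Y$. Since $m/t\geq1$, Jensen's inequality, \eqref{d0} and \eqref{dual} give
$$\frac1t\int_0^t|\Pi Y|\,ds\le C(m/t)^{1/d_0},\qquad\int_0^t|h|\,ds\le Ct(m/t)^{1/d'}.$$
By Duhamel's formula, the function $g(s)=\Pi e^{(s-t)B}X$ satisfies $|g-\Pi Y|\le C\int_0^t|h|$.

By the Cayley-Hamilton theorem, $\theta\mapsto g(t\theta)$ solves a linear differential equation of order $2n$ whose constant coefficients stay in a compact set for $t\le1$. By compactness, its $L^1(0,1)$ norm controls its Cauchy data at $\theta=1$, uniformly in $t$. Thus, for $j<2n$,
$$|\Pi B^jX|=|g^{(j)}(t)|\le Ct^{-j-1}\int_0^t|g|\,ds\le Ct^{-j}\big[(m/t)^{1/d_0}+t(m/t)^{1/d'}\big].$$
As $\ell$ vanishes on $V_k$, we have $|\ell(X)|\le C|\ell|\sum_{j\le k}|\Pi B^jX|$. This proves the upper bound.

For the lower bound, choose a unit vector $X\in V_{k-1}$ with $\ell(X)>0$, where $V_{-1}=\R^{2n}$. Then $|\Pi e^{(s-t)B}X|\le Ct^k$ on $[0,t]$. So the path $Y(s)=t^{-k}(m/t)^{1/d}e^{(s-t)B}X$ has action at most $Cm$, with $C\geq1$. By convexity, $Y(t)/C\in K_{t,m}$.
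\end{proof}

The set $K_{t,m}$ is convex and symmetric. It is a neighbourhood of $0$, as the paths $e^{(s-t)B}X$ show. Restricting paths to $[t-1,t]$ gives $K_{t,m}\subset K_{1,m}$ for $t\geq1$. It therefore follows from Proposition \ref{short} that $N_{t,m}$ is a norm on $S^\circ$ for all $t>0$.

If $Y$ and $Y'$ are paths with $Y(0)=0$, the skew-symmetry of $B$ gives
\begin{equation}\label{pair}
\sigma(Y'(t),Y(t))=\int_0^t\big(\sigma(Y',\D Y)+\sigma(\D Y',Y)\big)\,ds.
\end{equation}
Hence, by \eqref{young},
\begin{equation}\label{pair2}
|\sigma(Y'(t),Y(t))|\le\A_t(Y)+\A_t(Y').
\end{equation}
The following converse expresses the self-duality of the action.

\begin{lem}\label{duality}
If $N_{t,m}(\ell)\le m$, there is a path $Y$ with $Y(0)=0$, $Y(t)=H_\ell$ and $\A_t(Y)\le m$.
\end{lem}

\begin{proof}
On the space $\mathcal X=L^d(0,t;\R^{2n})\times L^2(0,t;V^\sigma)$, consider
$$J(Y',h')=\int_0^t\big(\Phi(Y')+\Phi^\sigma(h')\big)\,ds.$$
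This function is convex, and it is bounded on bounded sets by \eqref{d0} and \eqref{dual}. On the subspace of $\mathcal X$ formed by the pairs $(Y',\D Y')$ with $Y'$ a path, define $\Lambda(Y',\D Y')=\ell(Y'(t))$.

We have $\Lambda\le m+J$ on this subspace. This is clear when $\A_t(Y')\le m$. Otherwise the path $mY'/\A_t(Y')$ has action at most $m$, so that $\ell(Y'(t))\le\A_t(Y')$.

By the Hahn-Banach theorem, $\Lambda$ extends to a linear form on $\mathcal X$ with $\Lambda\le m+J$. The extension is continuous, so there are $h\in L^{d'}$ and $Z\in L^2$ such that
$$\Lambda(Y',h')=\int_0^t\big(\sigma(Y',h)+\sigma(h',Z)\big)\,ds.$$
We take the supremum of $\Lambda-J$, which may be computed under the integral sign \cite{R}. As $\Phi$ is even and equal to its biconjugate, we obtain
$$\int_0^t\big(\Phi^\sigma(h)+\Phi(Z)\big)\,ds\le m.$$

Let $Y$ solve $\D Y=h$ with $Y(0)=0$. By \eqref{pair}, every path $Y'$ with $h'=\D Y'\in L^2(0,t;V^\sigma)$ satisfies
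$$\sigma(Y'(t),H_\ell-Y(t))=\int_0^t\sigma(h',Z-Y)\,ds.$$
Here $Y'(t)$ and $h'$ can be prescribed independently. Therefore $Y(t)=H_\ell$, and $Z-Y\in V$ almost everywhere. It follows that $\Phi(Y)=\Phi(Z)$ and $\A_t(Y)\le m$.
\end{proof}

\section{Regularizing effects of admissible operators}\label{reg}

In the first two subsections, we fix $t>0$ and $\ell_1,\dots,\ell_m\in S^\circ$, normalized by $N_{t,m}(\ell_j)=m$. We write $M=\ell_1^w\cdots\ell_m^w$.

\subsection{Upper estimates}
We bound $Me^{-tP}$ together with its complex translates, since these are needed for the lower bound.

\begin{prop}\label{upper}
The operator $Me^{-tP}$ is bounded on $L^2(\R^n)$. For every path $Y_0$ with $\A_t(Y_0)\le m$, the map
$$z\in\R\longmapsto U(zY_0(t))\,Me^{-tP}\,U(-zY_0(0))$$
extends to an entire function $\Gamma_M$ such that $\|\Gamma_M(z)\|\le C^{m+t}m^m$ for $|z|\le2$.
\end{prop}

\begin{proof}
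For $1\le j\le m$, let $Y_j$ be the path given by Lemma \ref{duality} for $\ell_j$. Set $X_j=Y_j(t)$ for $0\le j\le m$, so that $\ell_j^w=L_{X_j}$ for $j\geq1$. Let $\Gamma$ be the entire function associated with $Y_0,\dots,Y_m$ by Proposition \ref{entire}. For real $z=(z_0,\dots,z_m)$, \eqref{weyl} gives
\begin{equation}\label{gener}
U(z_0X_0)U(z_1X_1)\cdots U(z_mX_m)\,e^{-tP}\,U(-z_0Y_0(0))=e^{i\vartheta(z)}\Gamma(z),
\end{equation}
where $\vartheta(z)=\frac12\sum_{j<k}z_jz_k\sigma(X_j,X_k)$.

Consider the polydisc defined by $|z_0|\le2$ and $|z_1|,\dots,|z_m|\le1/m$. On it, $\sum_j|z_j|\le3$. By \eqref{pair2}, $|\sigma(X_j,X_k)|\le2m$, so $|\vartheta|\le5m$ there. By Proposition \ref{entire} and \eqref{comb}, the right-hand side of \eqref{gener} has norm at most $C^{m+t}$ on the polydisc. We set
$$\Gamma_M(z_0)=i^{-m}\partial_{z_1}\cdots\partial_{z_m}(e^{i\vartheta}\Gamma)(z_0,0,\dots,0).$$
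Cauchy's inequalities give the stated bound. For real $z_0$, we identify $\Gamma_M(z_0)$ by differentiating the left-hand side of \eqref{gener}, tested against a Schwartz function.
\end{proof}

\subsection{Lower estimates}
We first select one point of $K_{t,m}$ at which the product of the forms $\ell_j$ is large.

\begin{lem}\label{john}
There is $X_0\in K_{t,m}$ such that $\prod_j|\ell_j(X_0)|\geq(cm)^m$, where $c>0$ only depends on $n$.
\end{lem}

\begin{proof}
The image of $K_{t,m}$ in $\R^{2n}/S$ is a bounded symmetric convex neighbourhood of $0$. By John's theorem, for some Euclidean structure on this quotient, it contains the closed unit ball and lies in the ball of radius $2\sqrt{2n}$. Each $\ell_j$ then has Euclidean norm at least $m/(2\sqrt{2n})$.

The mean of $\log|\ell_j(X)|$ over the unit sphere differs from the logarithm of this norm by a finite dimensional constant. So the mean of $\sum_j\log|\ell_j(X)|$ is at least $m\log(cm)$, and this value is reached or exceeded at some point of the sphere.
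\end{proof}

\begin{prop}\label{lower}
We have $\|Me^{-tP}\|\geq C^{-m-t}m^m\|e^{-tP}\|^2$.
\end{prop}

\begin{proof}
Let $X_0$ be given by Lemma \ref{john}, and let $Y_0$ be a path of action at most $m$ ending at $X_0$. Let $\Gamma$ and $\Gamma_M$ be the entire functions of one variable associated with $Y_0$ by Propositions \ref{entire} and \ref{upper}.

\textbf{1.} As operators from $L^2$ to $\mathscr S'$,
\begin{equation}\label{factor}
\Gamma_M(z)=\big(\ell_1^w+z\ell_1(X_0)\big)\cdots\big(\ell_m^w+z\ell_m(X_0)\big)\Gamma(z).
\end{equation}
This holds for real $z$ by \eqref{weyl}, and for all $z$ by analyticity.

Each $\ell_j^w$ is conjugate to the multiplication by $x_1$ through a metaplectic operator. So for $\lambda\notin\R$, the operator $\ell_j^w+\lambda$ is bijective on $\mathscr S'$, and its inverse has norm at most $|\Imag\lambda|^{-1}$ on $L^2$. Inverting the factors of \eqref{factor} one after the other, we get
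\begin{equation}\label{carleman}
\|\Gamma_M(\pm i)\|\geq\prod_j|\ell_j(X_0)|\,\|\Gamma(\pm i)\|\geq(cm)^m\|\Gamma(\pm i)\|.
\end{equation}

\textbf{2.} For real $r$, we have $\Gamma(z+r)=U(rX_0)\Gamma(z)U(-rY_0(0))$, again by analyticity, and the same holds for $\Gamma_M$. The norms of $\Gamma(z)$ and $\Gamma_M(z)$ therefore depend only on $\Imag z$. By the three lines theorem, they are log-convex functions of $\Imag z$.

In particular, $\|\Gamma(\pm i)\|\geq\|\Gamma(0)\|=\|e^{-tP}\|$ for at least one choice of sign. With this sign, \eqref{carleman} and Proposition \ref{upper} give
$$(cm)^{2m}\|e^{-tP}\|^2\le\|\Gamma_M(\pm i)\|^2\le\|\Gamma_M(0)\|\,\|\Gamma_M(\pm2i)\|\le C^{m+t}m^m\|Me^{-tP}\|.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The two-sided estimate is homogeneous in each $\ell_j$. It therefore follows from Propositions \ref{upper} and \ref{lower}.

Assume now that the non-zero forms $\ell_j$ do not all belong to $S^\circ$, that $e^{-tP}\neq0$, and that $Me^{-tP}$ is bounded. Choose $X_0\in S$ such that $\ell_j(X_0)\neq0$ whenever $\ell_j\notin S^\circ$. The path $Y_0(s)=e^{(s-t)B}X_0$ stays in $V$, so all its multiples have zero action. The associated function $\Gamma$ is bounded, hence equal to $e^{-tP}$ by Liouville's theorem. Thus, for real $z$,
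$$\big(\ell_1^w+z\ell_1(X_0)\big)\cdots\big(\ell_m^w+z\ell_m(X_0)\big)e^{-tP}=U(zX_0)Me^{-tP}U(-zY_0(0)).$$
The right-hand side is bounded uniformly in $z$. The left-hand side is a polynomial in $z$. Its top coefficient multiplies a positive power of $z$ and is a non-zero multiple of $M'e^{-tP}$, where $M'$ is the ordered product of the $\ell_j^w$ with $\ell_j\in S^\circ$. So $M'e^{-tP}=0$. This contradicts the lower bound, or the assumption $e^{-tP}\neq0$ if the product is empty. \qed

\section{Null-controllability}\label{ctrl}

The adjoint $P^*$ has the admissible symbol $\bar p$, with the same $S$ and $k_0$. By the duality between null-controllability and observability, Theorem \ref{null} reduces to \eqref{obs}. Adding a constant to $p$, we may assume that $e^{-tP}$ is a contraction. In this section, constants may depend on $\omega$.

\subsection{Spectral inequality}
We use the $L^1$ case of a theorem of Kovrijkine \cite[Theorem 3]{K}. If $\omega$ is thick, there is $C_1>0$ such that for all $\lambda>0$ and $g\in L^1(\R^n)$ with Fourier transform supported in $[-2\lambda,2\lambda]^n$,
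\begin{equation}\label{kov}
\|g\|_{L^1(\R^n)}\le e^{C_1(1+\lambda)}\|g\|_{L^1(\omega)}.
\end{equation}

\subsection{Interpolation estimate}
Following an idea of Pfeiffer and T\"aufer \cite{PT}, we work with the squared modulus of the solution.

\begin{lem}\label{interp}
There is $A\geq1$ such that for all $0<t\le1$, all integers $m\geq At^{-\gamma}$ and all $u\in L^2(\R^n)$,
$$\|e^{-tP}u\|^2\le e^m\|e^{-tP}u\|^2_{L^2(\omega)}+e^{-m}\|u\|^2.$$
\end{lem}

\begin{proof}
By assumption, $S$ lies in the graph of a real matrix $G$. So the forms $\ell_j=\xi_j-(Gx)_j$ belong to $S^\circ$. Let $\|u\|=1$ and $v=e^{-tP}u$. By Theorem \ref{main} and Proposition \ref{short}, $v$ is smooth and $\|(\ell_j^w)^kv\|\le R^k$ for $0\le k\le m$, where
$$R=Ct^{-k_0}\big[(m/t)^{1/d_0}+t(m/t)^{1-1/d}\big].$$
The definition of $\gamma$ and the assumption $m\geq At^{-\gamma}$ imply that $R\le CA^{-1/d}m$.

Since $G$ is real, $D_j(v_1\bar v_2)=(\ell_j^wv_1)\bar v_2-v_1\overline{\ell_j^wv_2}$ for smooth $v_1,v_2$. Hence $g=|v|^2$ satisfies $\|D_j^mg\|_{L^1}\le(2R)^m$.

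Let $\chi\in C_c^\infty((-2,2))$ be equal to $1$ on $[-1,1]$. The function $(1-\chi(\tau))\tau^{-m}$ has $H^1(\R)$ norm at most $Cm$. It is therefore the Fourier transform of an $L^1$ function of norm at most $Cm$. For $\lambda=2e^3R$ and $g_\lambda=\prod_j\chi(D_j/\lambda)g$, removing the cutoffs one at a time gives
$$\|g-g_\lambda\|_{L^1}\le Cm(2R/\lambda)^m=Cme^{-3m}.$$
For $A$ large, $C_1(1+\lambda)\le m$. Applying \eqref{kov} to $g_\lambda$, we obtain
$$\|g\|_{L^1}\le e^m\|g\|_{L^1(\omega)}+2Cme^{-2m}.$$
The last term is at most $e^{-m}$ when $A$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{null}}
We use the telescoping argument of Miller \cite{M}. Increase $A$ so that $A\geq\max(4,1/\gamma)$. For $0<\tau\le1$, let $m(\tau)=\lceil A(2/\tau)^\gamma\rceil$, so that $2/\tau\le e^{m(\tau)}$. Averaging Lemma \ref{interp} over $t\in[\tau/2,\tau]$ and using the contractivity, we get
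\begin{equation}\label{tele}
e^{-2m(\tau)}\|e^{-\tau P}u\|^2-e^{-3m(\tau)}\|u\|^2\le\int_0^\tau\|e^{-tP}u\|^2_{L^2(\omega)}\,dt.
\end{equation}
Let $\theta=(4/5)^{1/\gamma}$, $s_j=T\theta^j$ and $m_j=m(s_j-s_{j+1})$. Then $m_{j+1}\le\frac54m_j+1\le\frac32m_j$. Applying \eqref{tele} to $e^{-s_{j+1}P}u$ gives
$$e^{-2m_j}\|e^{-s_jP}u\|^2-e^{-2m_{j+1}}\|e^{-s_{j+1}P}u\|^2\le\int_{s_{j+1}}^{s_j}\|e^{-tP}u\|^2_{L^2(\omega)}\,dt.$$
We sum over $j\geq0$. Since $m_j\to\infty$ and $m_0\le CT^{-\gamma}$, this proves \eqref{obs}. \qed

\section{Application to dissipations of constant order}\label{iso}

This section contains the proof of Theorem \ref{explicit}. We assume that $d_0=d$ and $0<t\le1$, and we denote by $\|\cdot\|_\rho$ the norm of $L^\rho(0,t)$. Constants may depend on the chosen family of chains. We identify a chain with the polynomial $Z(z)=\sum_kZ_kz^k$. The chain condition then says that $(1-zB)Z(z)$ has its coefficients in $V^\sigma$.

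\begin{lem}\label{smith}
Reduced families exist.
\end{lem}

\begin{proof}
Let $A(z)$ be the restriction to $V^\sigma$ of the polynomial matrix $\det(1-zB)(1-zB)^{-1}$. In bases of $V^\sigma$ and $V^\perp$, which have the same dimension $\nu$, the matrix $\Pi A(z)$ is square. Its Smith normal form over $\R[z]$ provides unimodular matrices $G_1,G_2$ and polynomials $\delta_i$ such that
$$\Pi A(z)G_1(z)=G_2(z)\operatorname{diag}(\delta_1(z),\dots,\delta_\nu(z)).$$
The columns $Z^i(z)$ of $A(z)G_1(z)$ are chains. Their values at $0$ form a basis of $V^\sigma$, since $G_1(0)$ is invertible. If $\delta_i=0$, then $Z^i$ has infinite depth. Otherwise, the lowest non-zero coefficient of $\Pi Z^i(z)$ is a multiple of the $i$-th column of the invertible matrix $G_2(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
\textbf{1.} For a path $Y$ with $Y(0)=0$ and $\D Y\in L^{d'}(0,t;V^\sigma)$, set
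$$\mathcal E(Y)=m^{1/d}\|\D Y\|_{d'}+m^{1/d'}\|\Pi Y\|_d.$$
We claim that
\begin{equation}\label{K}
N_{t,m}(\ell)\asymp\inf\{\mathcal E(Y):Y(t)=H_\ell\}.
\end{equation}
If $N_{t,m}(\ell)=m$, the path of Lemma \ref{duality} satisfies $\mathcal E(Y)\le Cm$, by \eqref{d0} and \eqref{dual}. Conversely, if $Y(t)=H_\ell$ and $\mathcal E(Y)\le m$, the same inequalities give $\A_t(Y)\le Cm$. Then $N_{t,m}(\ell)\le(C+1)m$ by \eqref{pair2}. The claim follows by homogeneity.

For $k<r<\infty$, we will use the time scale $\tau_r=m^{-\frac{d-2}{2+d(r-1)}}$, which satisfies
\begin{equation}\label{scale}
m^{1/d}\tau_r^{-k-1/d}=m^{1/d'}\tau_r^{r-k-1/d'}=m^{\mu_{k,r}}.
\end{equation}

\textbf{2.} We prove the upper bound. Let $Z$ be one of the chains, of depth $r$ and with $Z_j=0$ for $j>q$, and let $k\le q$. Fix a polynomial $\phi$ such that $\phi^{(j)}(0)=0$ and $\phi^{(j)}(1)=\delta_{j,q-k}$ for $0\le j\le q$. For $0<\tau\le t$ and $0\le j\le q$, set
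$$\phi_j(s)=\tau^{j-k}\phi^{(q-j)}\Big(\frac{s-t+\tau}\tau\Big)\quad\text{on }[t-\tau,t],$$
and $\phi_j=0$ on $[0,t-\tau]$. Then $\dot\phi_{j+1}=\phi_j$. The path $Y=\sum_j\phi_jZ_j$ joins $0$ to $Z_k$, and
$$\D Y=\dot\phi_0Z_0+\sum_{j\le q}\phi_j(Z_{j+1}-BZ_j)\in V^\sigma.$$
Moreover, $|\D Y|\le C\tau^{-k-1}$ and $|\Pi Y|\le C\tau^{r-1-k}$, with $\Pi Y=0$ if $r=\infty$. Therefore
$$\mathcal E(Y)\le C\big(m^{1/d}\tau^{-k-1/d}+m^{1/d'}\tau^{r-k-1/d'}\big),$$
where the second term is absent if $r=\infty$.

We take $\tau=\min(t,\tau_r)$ if $k<r<\infty$, and $\tau=t$ otherwise. By \eqref{scale}, $\mathcal E(Y)\le Cw_{k,r}$. The upper bound follows from \eqref{K} by taking linear combinations of these paths.

\textbf{3.} For the lower bound, let $\I g(s)=\int_0^sg$, so that $\|\I^j\|\le1/j!$ on every $L^\rho(0,t)$. Let $E(z)$ be a square polynomial matrix with $E(0)$ invertible. The Taylor coefficients of $E(z)^{-1}$ grow at most geometrically. So $E(\I)$ is invertible on $L^\rho$, with a bound on the inverse that is uniform in $t\le1$.

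Let $Y$ be a path as in \eqref{K}. We apply this observation to the matrix with columns $h^i(z)=(1-zB)Z^i(z)$, whose values at $0$ form a basis of $V^\sigma$. We obtain scalar functions $g_i$ such that
$$\D Y=\sum_ih^i(\I)g_i,\qquad\|g_i\|_{d'}\le C\|\D Y\|_{d'}.$$
The path $\sum_iZ^i(\I)\I g_i$ vanishes at $0$ and has the same image under $\D$ as $Y$, so it equals $Y$. In particular,
$$H_\ell=\sum_{i,k}c_{i,k}Z^i_k,\qquad c_{i,k}=(\I^{k+1}g_i)(t).$$
Furthermore, $\Pi Y=\sum_{r_i<\infty}y^i(\I)\I^{r_i}g_i$, where $y^i(z)=z^{1-r_i}\Pi Z^i(z)$. The vectors $y^i(0)$ are linearly independent. Composing with a left inverse of the matrix that they form, and using the observation again, we get
$$\|\I^{r_i}g_i\|_d\le C\|\Pi Y\|_d\qquad\text{if }r_i<\infty.$$

\textbf{4.} It remains to show that $|c_{i,k}|w_{k,r_i}\le C\mathcal E(Y)$. We drop the index $i$. H\"older's inequality gives
$$|c_k|\le t^{k+1/d}\|g\|_{d'},\qquad\text{and}\qquad|c_k|\le t^{k-r+1/d'}\|\I^rg\|_d\quad\text{if }r\le k.$$
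These bounds handle the first term of $w_{k,r}$ in all cases, and the second term when $r\le k$.

If $k<r<\infty$, extend $\psi=\I^rg$ by zero to negative times. Then $\psi^{(r)}=g$ and $c_k=\psi^{(r-1-k)}(t)$. The Sobolev inequality on $[t-\tau,t]$ gives, for all $\tau>0$,
$$|c_k|\le C\big(\tau^{k+1/d}\|g\|_{d'}+\tau^{k-r+1/d'}\|\psi\|_d\big).$$
With $\tau=\tau_r$, \eqref{scale} yields $|c_k|m^{\mu_{k,r}}\le C\mathcal E(Y)$. This proves the first assertion of the theorem.

For fixed $t$, we have $w_{k,r}\asymp m^{\mu_{k,r}}$. If $\ell\neq0$, then $H_\ell$ is at a positive distance from the span of the $Z^i_k$ with $\mu_{k,r_i}<\mu(\ell)$. Hence $N_{t,m}(\ell)\asymp m^{\mu(\ell)}$, and Theorem \ref{main} gives the second assertion.
\end{proof}

\section{Appendix}

\subsection{Convex polynomials}

\begin{lem}\label{conv}
Let $\Phi$ be an even convex polynomial of degree $d$ with $\Phi(0)=0$. Then $\Phi\geq0$, its zero set $V$ is a subspace, $\Phi=\Phi\circ\Pi$, and \eqref{d0} holds with $d_0=2$. For $\lambda\geq1$,
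$$C^{-1}\lambda^2\Phi(X)\le\Phi(\lambda X)\le C\lambda^d\Phi(X),\qquad\Phi^\sigma(\lambda h)\le C_\lambda\Phi^\sigma(h).$$
Moreover, every real convex polynomial $f$ that is bounded below satisfies \eqref{hyp} for some such $\Phi$.
\end{lem}

\begin{proof}
The polynomial $z\mapsto\Phi(zX)$ is even, vanishes at $0$, and is non-decreasing on $[0,\infty)$. By the equivalence of norms on polynomials of degree at most $d$, its coefficients are bounded by $C\Phi(X)$. Hence $\Phi(zX)\le Cz^d\Phi(X)$ for $z\geq1$, and $\Phi(zX)\le Cz^2\Phi(X)$ for $0\le z\le1$. This gives the two bounds on $\Phi(\lambda X)$, and shows that the convex set $V$ is a subspace.

For $v\in V$, convexity gives $\Phi(X+v)\le(1-\varepsilon)\Phi(X/(1-\varepsilon))$. Letting $\varepsilon\to0$, we find that $\Phi$ is invariant under $V$. As $\Phi$ is positive on the unit sphere of $V^\perp$, \eqref{d0} follows with $d_0=2$.

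Given $\lambda$, choose $\rho\geq1$ such that $\Phi(\rho X)\geq\lambda\rho\,\Phi(X)$ for all $X$. Then
$$\Phi^\sigma(\lambda h)=\sup_X\big(\lambda\rho\,\sigma(X,h)-\Phi(\rho X)\big)\le\lambda\rho\,\Phi^\sigma(h).$$

For the last assertion, we may assume that $f\geq0$. Set $\Phi(X)=\frac12(f(X)+f(-X))-f(0)$, so that $f\le2\Phi+2f(0)$. For $z\in[0,1]$, we have $0\le f(zX)\le f(0)+f(X)$. The equivalence of norms gives $f(-X)\le C(1+f(X))$, and therefore $\Phi\le C(1+f)$.
\end{proof}

For a polynomial $g$ on $\R^{2n}$, we write $\tilde g=e^{-\Delta/4}g$. This is a finite sum.

\begin{lem}\label{shift}
Let $f$ satisfy \eqref{hyp}. For every $\varepsilon>0$, all $X,Y,Y'\in\R^{2n}$ and all $\alpha\neq0$,
$$|f(X+Y+iY')-f(X)|\le\varepsilon\Phi(X)+C_\varepsilon\big(1+\Phi(Y)+\Phi(Y')\big),\qquad|\partial^\alpha f|\le\varepsilon\Phi+C_\varepsilon.$$
Consequently, $\tilde f$ also satisfies \eqref{hyp} and these two estimates.
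\end{lem}

\begin{proof}
Let $R\geq1$. For real $z_1,z_2\in[-R,R]$, convexity and Lemma \ref{conv} give
$$|f(X+z_1Y+z_2Y')|\le C(1+\Phi(X))+C_R(\Phi(Y)+\Phi(Y')),$$
with $C$ independent of $R$. So the coefficients of the non-constant monomials of this polynomial in $(z_1,z_2)$ are at most $C'/R$ times the right-hand side, with $C'$ depending only on $d$. We evaluate at $(z_1,z_2)=(1,i)$ and take $R$ large. This proves the first estimate.

Taking $Y'=0$ and $|Y|\le1$, we can then bound the coefficients of the polynomial $Y\mapsto f(X+Y)-f(X)$, which proves the second one. Finally, $\tilde f-f$ is a linear combination of derivatives of $f$ of positive order.
\end{proof}

\subsection{Construction of the semigroup}
We recall some standard facts about anti-Wick quantization, see \cite{F,Sh}. Let $\varphi_X=U(-X)\varphi_0$, with $\varphi_0=\pi^{-n/4}e^{-|x|^2/2}$, and let $Wu(X)=(2\pi)^{-n/2}\langle u,\varphi_X\rangle$. Then $W$ is an isometry from $L^2(\R^n)$ to $L^2(\R^{2n})$. For every polynomial $g$ and $u\in\mathscr S$,
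\begin{equation}\label{aw}
\langle g^wu,u\rangle=\int_{\R^{2n}}\tilde g\,|Wu|^2\,dX.
\end{equation}
If $\deg g\le d$, the map $u\mapsto\langle X\rangle^{-d}W(g^wu)$ is bounded from $L^2(\R^n)$ to $L^2(\R^{2n})$. In the variable $\zeta=(x-i\xi)/\sqrt2$, the function $F=e^{|\zeta|^2/2}Wu$ is entire. When $\tilde g=\bar\zeta^\alpha\zeta^\beta$, the operator $g^w$ acts by $F\mapsto\partial_\zeta^\alpha(\zeta^\beta F)$.

\begin{lem}\label{gen}
Let $p$ be admissible. Then $P+C$ is maximal accretive for some constant $C$, the adjoint $P^*$ is the maximal realization of $\bar p^w$, and $\mathscr S(\R^n)$ is a core for both. Every bounded, weakly continuous solution $v:[0,t]\to L^2$ of $\dot v+p^wv=0$ in $\mathscr S'$ is given by $v(s)=e^{-sP}v(0)$.
\end{lem}

\begin{proof}
Let $\rho=\langle\varepsilon X\rangle^{-d}$ with $0<\varepsilon\le1$, and let $u\in\mathscr S$. Integrating by parts in $\zeta$ for each monomial of $\tilde p$, we obtain the usual composition formula for anti-Wick symbols:
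\begin{equation}\label{wick}
\int\rho\,W(p^wu)\,\overline{Wu}\,dX=\int\rho_p\,|Wu|^2\,dX,\qquad\rho_p=\sum_\delta\frac{(-1)^{|\delta|}}{\delta!}\,\partial_\zeta^\delta\rho\ \partial_{\bar\zeta}^\delta\tilde p.
\end{equation}
For fixed $\varepsilon$, the function $\rho_p$ is bounded and both sides are continuous in $u\in L^2$. So \eqref{wick} holds for all $u\in L^2$.

For $\delta\neq0$, we have $|\partial^\delta\rho|\le C\varepsilon\rho/\langle\varepsilon X\rangle$. The corresponding terms of $\rho_p$ are $O(\varepsilon\rho(1+\Phi))$ when they come from $\tilde f$, by Lemma \ref{shift}. They are $O(1)$ when they come from $\tilde b$. The term $\delta=0$ has real part at least $\rho(c\Phi-C)$. Therefore $\Reelle\rho_p\geq-C$, uniformly for small $\varepsilon$. Letting $\varepsilon\to0$ in \eqref{wick}, we find that $\Reelle\langle Pu,u\rangle\geq-C\|u\|^2$ for all $u\in D(P)$. The same holds for $\bar p$.

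Let $P_0$ be the closure of $p^w|_{\mathscr S}$. Its adjoint is the maximal realization of $\bar p^w$. Both $P_0+C$ and its adjoint are accretive, so $P_0+C$ is maximal accretive. It therefore equals its accretive extension $P+C$. The same argument applies to $\bar p$.

Finally, the weak equation for $v$ extends to test functions in $D(P^*)$. For $\lambda>C$, the function $(\lambda+P)^{-1}v$ is then a Lipschitz solution of $\dot u+Pu=0$ with values in $D(P)$. By accretivity, it equals $e^{-sP}(\lambda+P)^{-1}v(0)$. This proves the last statement.
\end{proof}

\end{document}
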